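\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_\Omega}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}
\title{The thermal width of slow and fast heavy quarkonium in a quark-gluon plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use effective field theory to compute the thermal width of heavy quarkonium crossing a weakly coupled quark-gluon plasma, from rest up to large Lorentz factors $\gamma$. We treat two orderings of the size $r$, the binding energy $E$, the temperature $T$ and the Debye mass $m_D$. For both, Escobedo, Giannuzzi, Mannarelli and Soto found a width that vanishes in the ultra-relativistic limit. We show that it grows instead. For $1/r\gg T\gg E\gg m_D$ we obtain the complete term of order $\alpha_s^2r^2T^3$ in analytic form, with screening resummed where large $\gamma$ requires it. The width reaches a minimum at $\gamma\sim E/m_D$ and then rises as $\gamma\ln\gamma$. For $T\gg 1/r,\,m_D\gg E$ we include an electric-magnetic mixing term that is missing from the earlier potential. We then prove that the width of any $s$-wave state increases strictly with the velocity, even after division by $\gamma$. This gives sharp upper and lower bounds at all velocities. The results also hold for the average width of a multiplet of any angular momentum.
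\end{abstract}

\maketitle

\section{Introduction}

The suppression of heavy quarkonium in nuclear collisions was proposed as a signal of deconfinement in Ref.~\cite{MS}. At weak coupling a bound state is destroyed by its thermal width before screening can unbind it \cite{Laine,EFT}. The width has two sources: the absorption of a thermal gluon (gluo-dissociation), and scattering off thermal partons (Landau damping). Both are well understood for a state at rest in the plasma \cite{BEGSV,BEGV}; see \cite{review} for a review. Most quarkonia, however, move through the plasma with a sizable velocity $v$. We write $\gamma=1/\sqrt{1-v^2}=\cosh y$.

The field of a moving heavy quark was obtained by Chu and Matsui \cite{CM}. An effective field theory (EFT) for moving bound states was built for QED in \cite{EMS} and applied to QCD by Escobedo, Giannuzzi, Mannarelli and Soto \cite{EGMS}. With $m_Q$ the heavy quark mass, they considered
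\be
\text{Case I: } m_Q\gg 1/r\gg T\gg E\gg m_D\,,\qquad
\text{Case II: } m_Q\gg T\gg 1/r\,,\ m_D\gg E\,.
\ee
In Case I they computed the gluo-dissociation width, which for $s$-waves decreases as $y/\sinh y$. In Case II they found $\Gamma(v)/\Gamma(0)\simeq\gamma$ at moderate velocity and logarithmic accuracy. Beyond that range their width has a maximum and then vanishes as $\alpha_sT/\gamma$. They concluded that very fast states are stabilized, while cautioning that the limit $v\to1$ is less secure. The same gluon propagator was used in later potential models \cite{THM,LR}.

Other work points in the opposite direction. Cross sections folded with boosted thermal distributions give a scattering width that rises with $v$ \cite{SPLW}; see also \cite{HL}. This method leaves out the velocity dependence of screening, which is what produces the turnover in \cite{EGMS}. A parametric estimate of multiple scattering gives a dissociation temperature proportional to $\gamma^{-1/3}$ \cite{DW}. For a single heavy quark, the screened leading-order collision rate is known at all $v$ in integral form \cite{BT,MT,DS}. That rate contains no binding energy, so it does not determine the width in Case I.

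Here we settle the velocity dependence in both cases. Throughout, $\Gamma$ is the width in the bound state frame, for an $s$-wave state or averaged over the magnetic quantum number. We assume $\gamma T\ll m_Q$, so that recoil is negligible.

In Case I we compute the term of order $\alpha_s^2r^2T^3$. It was obtained at $v=0$ in \cite{BEGSV} and left as an error term in \cite{EGMS}. The result, Eqs.~\eqref{mainI} and \eqref{calL}, is analytic and includes the constant under the logarithm. This term dominates for $\gamma\gtrsim E/m_D$, where the expansion in $m_D/E$ fails and has to be resummed.

In Case II we identify the term that is missing from the propagator of \cite{EMS,EGMS}. We then prove that the screened collision rate per unit plasma time increases strictly with $v$ at every invariant momentum transfer. Hence $\Gamma(v)/\gamma$ is strictly increasing, and the width obeys the sharp bounds \eqref{mainII}. To our knowledge, this monotonicity and the Case I formula are both new.

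Sections \ref{sec:I} and \ref{sec:II} deal with Cases I and II. Section \ref{sec:disc} discusses the consequences and the limits of the results. Appendix \ref{app:gen} collects the properties of a moving plasma that we need, and Appendix \ref{app:ineq} proves three inequalities used in Sec.~\ref{sec:general}.

\section{Case I}\label{sec:I}

For $\gamma Tr\ll1$ the multipole expansion applies to all thermal partons, including the blue-shifted ones. The starting point is then potential nonrelativistic QCD (pNRQCD), in which a singlet turns into an octet through the vertex $\bm r\cdot g\bm E$. The singlet self-energy gives \cite{EFT,BEGSV}
\be\label{start}
\Gamma_{nl}=\frac{g^2C_F}{3}\langle nl|\,r^i\,{\cal G}(\Delta)\,r^i|nl\rangle\,,\qquad
{\cal G}(\Delta)=\frac{1}{N_c^2-1}\int dx^0\,e^{-i\Delta x^0}\langle E^{a i}(x^0)\phi^{ab}(x^0,0)E^{b i}(0)\rangle\,.
\ee
Here $\phi$ is an adjoint Wilson line, $h_o$ is the octet Hamiltonian, and $\Delta=h_o-E_n\sim E$ is positive. Only the trace of the field correlator appears, because the average of $r^i(\cdots)r^j$ over a multiplet is proportional to $\delta^{ij}$.

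Let $k$ be the momentum transferred to the pair in its rest frame. We split ${\cal G}$ at a scale $k_*$ with $E\ll k_*\ll T$. The region $k>k_*$ is the matching contribution to pNRQCD$_{\rm HTL}$, the EFT with hard thermal loop (HTL) gluons. The region $k<k_*$ is computed within that EFT.

\subsection{Matching at the scale $T$}\label{sec:hard}

For $k>k_*$ we may neglect $\Delta$ and screening. In the Coulomb gauge of the bound state frame, the only cut at this order is the elastic scattering of a thermal parton through $\bm E=-\nabla A_0$. Thus $g^2C_F{\cal G}=\int k^2dR$, where $dR$ is the collision rate of a static quark. By Eq.~\eqref{H},
\be\label{Ghard}
{\cal G}_{\rm hard}=\frac{Tm_D^2}{4\pi}\sum_{s=g,q}\frac{x_s}{2Z_sT^3}\int dP\,P^2\int_{k_*^2/4P^2}^1\frac{d\tau}{\tau}\,f_s(\tau)\,S_s(P,\tau)\,.
\ee
Here $P$ is the parton energy and $\tau=k^2/4P^2$. The function $S_s$ is the statistical factor averaged over the direction of $\bm v$. For gluons and quarks,
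\be\label{species}
f_g=1-2\tau+2\tau^2\,,\quad f_q=1-\tau\,,\quad Z_g=2Z_q=\zeta(2)\,,\quad x_g=1-x_q=\frac{N_c}{N_c+N_f/2}\,.
\ee

We write $S_s(P,\tau)=S_s(P,0)+[S_s(P,\tau)-S_s(P,0)]$. In the first term, the $\tau$ integral gives $\ln(4P^2/k_*^2)-1$ for both species. Also, $S_s(P,0)$ is the angular average of $n(1\pm n)$ at the Doppler-shifted temperature $Te^t$ of Appendix \ref{app:gen}. In units of $Tm_D^2/4\pi$ this term is therefore
\be\label{first}
\av{e^{3t}\Big(\ln\frac{4T^2}{k_*^2}+2t+c_0\Big)}=\gamma\Big(\ln\frac{4T^2}{k_*^2}+c_0+2y\coth2y-1\Big)\,,
\qquad c_0=2-2\gamma_E+\frac{2\zeta'(2)}{\zeta(2)}+x_q\ln4\,,
\ee
where we used the averages \eqref{averages}, and $\gamma_E$ is Euler's constant.

The second term is infrared finite, so we set $k_*=0$ in it. We insert the series \eqref{series} and integrate over $P$ with \eqref{Pint}. The remaining integrals are
\be\label{Phi}
\Phi_s(X)=\int_0^1\frac{d\tau}{\tau}f_s(\tau)\Big[1-\frac1{(1+X\tau)^2}\Big]\,,
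\ee
and they are elementary:
\be
\Phi_q=\ln(1+X)\,,\qquad \Phi_g=\Big(1-\frac2{X^2}\Big)\ln(1+X)+\frac{2+X}{X(1+X)}\,.
\ee
The sum of the two terms is
\be\label{hard}
{\cal G}_{\rm hard}=\frac{\gamma Tm_D^2}{4\pi}\Big[\ln\frac{4T^2}{k_*^2}+c_0+h(v)\Big]\,,
\ee
\be\label{h}
h(v)=2y\coth2y-1-\sum_{s}\frac{x_s}{Z_s}\sum_{a,b\ge1}\frac{(\pm1)^{a+b+1}}{(a+b)^3}\,\Phi_s\!\left(\frac{4ab\sinh^2y}{(a+b)^2}\right),
\ee
with the upper sign for gluons. The series converges absolutely, and $h(0)=0$.

We shall need a lower bound on the slope of $h$. Since $2y\le\sinh2y$, the derivative of $2y\coth2y$ is at least $2v$. For each term of the series, $0\le f_s\le1$, $X\le\sinh^2y$ and $dX/dy=2X/v$. Differentiating \eqref{Phi} then gives
\be
0\le\frac{d\Phi_s}{dy}\le\frac2v\int_0^1\frac{2X\,d\tau}{(1+X\tau)^3}\le\frac2v\,(1-\gamma^{-4})\le4v\,.
\ee
The positive coefficients $(\pm1)^{a+b+1}/[Z_s(a+b)^3]$ add up to $1-\zeta(3)/\zeta(2)$ for gluons and to $3/2-7\zeta(3)/(4\zeta(2))$ for quarks. Both numbers are below $0.27$. Hence
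\be\label{hslope}
\frac{dh}{dy}\ge 2v-4(0.27)v=0.92\,v\,.
\ee

\subsection{The soft region and the total width}

For $k<k_*$ we have
\be\label{Gsoft}
{\cal G}_{\rm soft}=\int_{k<k_*}\frac{d^3k}{(2\pi)^3}\,2n_B(\omega)\im G_R\,.
\ee
Here $G_R$ is the retarded HTL field correlator \eqref{GR}, and $\omega=\gamma(\Delta-\bm v\cdot\bm k)$ is the frequency in the plasma frame. Let $Q^2=k^2-\Delta^2$. At $m_D=0$ one has $\im G_R=2\pi\Delta^2\delta(Q^2)$. This gives the gluo-dissociation term
\be\label{G0}
{\cal G}_0=\frac{\Delta^3}{\pi}\,\bar n(\Delta)\,,\qquad
\bar n(\Delta)=\av{n_B(\Delta e^{-t})}=\frac{T}{2\Delta\sinh y}\ln\frac{1-\exp(-\Delta e^{y}/T)}{1-\exp(-\Delta e^{-y}/T)}\,.
\ee
The remainder $\delta{\cal G}={\cal G}_{\rm soft}-{\cal G}_0$ comes from $|\omega|\ll T$, so in it we put $n_B=T/\omega$.

The softest real gluon that can be absorbed has $\omega=\Delta e^{-y}$. The importance of screening is therefore measured by
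\be
\xi=\frac{\gamma^2m_D^2}{\Delta^2}\,.
\ee
We compute $\delta{\cal G}$ first for $\xi\ll1$ and then for $\gamma\gg1$. Since $m_D\ll\Delta$, these two ranges overlap and together cover all velocities.

\subsubsection*{The range $\xi\ll1$}

Choose $\epsilon$ with $m_D^2\ll\epsilon\ll\Delta^2e^{-2y}$. The plasmon poles and the light-cone branch point of $G_R$ lie in $|Q^2|<\epsilon$. At a fixed direction of $\bm k$, the retarded prescription lets us replace this interval by the semicircle $Q^2=-\epsilon e^{i\varphi}$, $0\le\varphi\le\pi$. On the deformed contour, \eqref{GR} can be expanded in $m_D^2$. Using $\Pi_L+2\Pi_T=m_D^2$ we get
\be\label{expand}
\delta{\cal G}=\frac{T}{2\pi^2}\im\int dQ^2\,\av{\frac k\omega\Big[\frac{\Pi_{00}}{Q^2}-\frac{m_D^2\Delta^2}{Q^4}\Big]}\,,
\ee
with $\Pi_{00}=A\Pi_L-B\Pi_T$ defined in Appendix \ref{app:gen}. The integrand is real for $Q^2<-\epsilon$. Three contributions remain, which we give in units of $Tm_D^2/4\pi$.

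\emph{The Landau cut, $Q^2>\epsilon$.} Averaging \eqref{ImPi} over the direction of $\bm k$ gives $\av{(k/\omega)\im\Pi_{00}}=\pi\gamma m_D^2/2$. The contribution is $\gamma\ln(k_*^2/\epsilon)$.

\emph{The first term on the semicircle.} Near the light cone $k/\omega\to\Delta/\omega=e^t$. Equations \eqref{Pi} and \eqref{AB} then give
\be
A\Pi_L\to\frac{m_D^2}{2}e^{2t}\Big[2-\ln\frac{4\omega^2}{-Q^2}\Big]\,,\qquad
B\Pi_T\to\frac{m_D^2}{2}\big(2\gamma e^t-1-e^{2t}\big)\,.
\ee
With $dQ^2/Q^2=i\,d\varphi$ and the averages \eqref{averages}, the contribution is
\be
\av{e^{3t}\Big(3+2t+\ln\frac{\epsilon}{4\Delta^2}\Big)-2\gamma e^{2t}+e^t}
=\gamma\Big[\ln\frac{\epsilon}{4\Delta^2}+2y\coth2y+\frac{2y}{\sinh2y}\Big]
=\gamma\Big[\ln\frac{\epsilon}{4\Delta^2}+\frac{2y}{v}\Big]\,.
\ee

\emph{The double pole.} Here $\im(Q^2-i0)^{-2}=-\pi\delta'(Q^2)$ and $\av{k/\omega}={\rm artanh}(vk/\Delta)/(\gamma v)$. The contribution is $-2\Delta^2\,d\av{k/\omega}/dk^2$ at $k=\Delta$, which equals $-\gamma$.

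The parameter $\epsilon$ drops out of the sum. This is the collinear cancellation between real and virtual terms known from \cite{BEGSV,YM}. We obtain
\be\label{softA}
\delta{\cal G}=\frac{\gamma Tm_D^2}{4\pi}\Big[\ln\frac{k_*^2}{4\Delta^2}+\frac{2y}{v}-1\Big]\,,\qquad \xi\ll1\,.
\ee

\subsubsection*{The range $\gamma\gg1$}

We now keep all orders in $m_D$ and let $\gamma\to\infty$ at fixed $\delta=\Delta/\gamma$. We use the light-cone method of Caron-Huot \cite{CH}. In the plasma frame $q_z=\omega-\delta$, $Q^2=q_\perp^2+\delta^2-2\omega\delta$ and $d^3k=d\omega\,d^2q_\perp/\gamma$. Equation \eqref{GR} becomes
\be
\frac{G_R}{\gamma^2}=\frac{N}{Q^2+\Pi_L}+\frac{2\delta^2-N}{Q^2+\Pi_T}\,,\qquad N=\delta^2-\frac{(Q^2+\omega\delta)^2}{q^2}\,.
\ee
At fixed $q_\perp$, a change of $\omega$ moves the four-momentum in a lightlike direction. By causality $G_R$ is then analytic in the upper half of the $\omega$ plane. It also vanishes at large $|\omega|$. The dispersion relation gives $\int d\omega\,\im G_R/(\pi\omega)=G_R(\omega=0)$.

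At $\omega=0$ one has $N=-q_\perp^2$, $\Pi_L=m_D^2$ and $\Pi_T=0$. Subtracting the value at $m_D=0$, we find
\be\label{softB}
\delta{\cal G}=\gamma T\int_{q_\perp<k_*}\frac{d^2q_\perp}{(2\pi)^2}\Big[\frac{q_\perp^2}{q_\perp^2+\delta^2}-\frac{q_\perp^2}{q_\perp^2+\delta^2+m_D^2}\Big]
=\frac{\gamma Tm_D^2}{4\pi}\Big[\ln\frac{k_*^2}{\delta^2}-\Big(1+\frac1\xi\Big)\ln(1+\xi)\Big]\,.
\ee
The cutoffs on $k$ and $q_\perp$ are equivalent, because near the cutoff the relevant frequencies are $|\omega|\sim k_*\gg\Delta$, and there $k\simeq q_\perp$. The same transverse integral occurs in semi-collinear photon emission \cite{photon}.

For $1\ll\gamma\ll\Delta/m_D$ we have $2y/v\to\ln4\gamma^2$ and $(1+1/\xi)\ln(1+\xi)\to1$. The independent results \eqref{softA} and \eqref{softB} thus agree in the overlap, including the constant. Replacing the $1$ in \eqref{softA} by $(1+1/\xi)\ln(1+\xi)$ gives an expression that is valid in both ranges.

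\subsubsection*{Final result}

The cutoff $k_*$ cancels against \eqref{hard}, and the width is
\be\label{mainI}
\Gamma_{nl}(v)=\frac{\alpha_sC_F}{3}\,\langle nl|\,r^i\Big[4\Delta^3\,\bar n(\Delta)+\gamma\,Tm_D^2\,{\cal L}(\Delta,v)\Big]r^i|nl\rangle\,,
\ee
\be\label{calL}
{\cal L}(\Delta,v)=\ln\frac{T^2}{\Delta^2}+c_0+h(v)+\frac1v\ln\frac{1+v}{1-v}-\Big(1+\frac{\Delta^2}{\gamma^2m_D^2}\Big)\ln\Big(1+\frac{\gamma^2m_D^2}{\Delta^2}\Big)\,.
\ee
The quantities $c_0$, $h$ and $\bar n$ are given in \eqref{first}, \eqref{h} and \eqref{G0}. Corrections to ${\cal L}$ are suppressed by powers of $E/T$, $m_D/E$ or $\gamma Tr$.

For $\gamma E\ll T$ one has $\bar n=(T/\Delta)\,y/\sinh y$, so the first term of \eqref{mainI} has the velocity dependence found in \cite{EGMS}. At $v=0$,
\be
{\cal L}=\ln\frac{T^2}{\Delta^2}+3-2\gamma_E+\frac{2\zeta'(2)}{\zeta(2)}+x_q\ln4\,,
\ee
which reproduces the Landau damping width of \cite{BEGSV}.

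The function ${\cal L}$ increases strictly with $v$ for every $\Delta$. Indeed, since $v-(1-v^2)y=\int_0^v2v'\,{\rm artanh}\,v'\,dv'\ge2v^3/3$,
\be
\frac{d}{dy}\frac{2y}{v}=\frac{2}{v^2}\big[v-(1-v^2)y\big]\ge\frac{4v}{3}\,,\qquad
\frac{d}{dy}\Big[\Big(1+\frac1\xi\Big)\ln(1+\xi)\Big]=2v\Big[1-\frac{\ln(1+\xi)}{\xi}\Big]\le2v\,.
\ee
Together with \eqref{hslope} this gives $d{\cal L}/dy\ge v/4$.

The Landau damping term therefore grows faster than $\gamma$, and as $\gamma\ln\gamma$ at large $\gamma$. The gluo-dissociation term falls as $1/\gamma$, up to a logarithm. Again up to logarithms, their sum is smallest at
\be
\gamma\sim\frac{E}{m_D}\,,\qquad\text{where}\qquad \frac{\Gamma(v)}{\Gamma(0)}\sim\frac{m_D}{E}\,.
\ee
At this point $\gamma Tr\sim Er/g\sim g$. The minimum and the rise after it thus lie within the range of the multipole expansion.

\section{Case II}\label{sec:II}

For $T\gg1/r$ and $m_D\gg E$, the pair feels a static potential generated by the exchange of one HTL gluon \cite{Laine,EMS}. In equilibrium the symmetric propagator is fixed by the retarded one, so that
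\be\label{V}
V(\bm r)=g^2C_F\int\frac{d^3k}{(2\pi)^3}\,(1-\cos\bm k\cdot\bm r)\Big[\re D+\frac{2iT}{\omega}\im D\Big]\,.
\ee
Here $D$ is the retarded $00$ propagator at $\Delta=0$. It is gauge independent, and by Appendix \ref{app:gen} it is
\be\label{D}
D=\frac{A}{k^2+\Pi_L(x)}-\frac{B}{k^2+\Pi_T(x)}\,,\qquad A=\gamma^2(1-x^2)\,,\quad B=A-1=\gamma^2(v^2-x^2)\,.
\ee
The variable $x$ is related to the angle $\theta$ between $\bm k$ and $\bm v$ by $\omega/k=x/\sqrt{1-x^2}=-\gamma v\cos\theta$. This two-mode form is the standard one for a moving charge \cite{CM,BT}.

References \cite{EMS,EGMS} use instead $1/(k^2+\Pi_R)$. In the notation of \cite{EGMS}, $\Pi_R=a+\gamma^2b$ with $a=\Pi_T$ and $b=(1-x^2)(\Pi_L-\Pi_T)$, so $\Pi_R$ is our $\Pi_{00}=A\Pi_L-B\Pi_T$. Inverting \eqref{D} shows what this leaves out:
\be\label{mixing}
D^{-1}=k^2+\Pi_{00}+\frac{AB\,(\Pi_L-\Pi_T)^2}{k^2+A\Pi_T-B\Pi_L}\,.
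\ee
The last term arises because the charge induced in a moving plasma carries a current, which mixes $A_0$ with the transverse field. It vanishes at $v=0$ and does not contribute at first order in $m_D^2$. The leading logarithm of \cite{EGMS} is therefore unaffected. Without this term, however, the screening mass appears to be of order $\gamma m_D$, and scattering is switched off as $v\to1$. The masses in \eqref{D} remain of order $m_D$.

We define $F_{L,T}(x)=|k^2+\Pi_{L,T}(x)|^{-2}$. From $\im\Pi_L=-2\im\Pi_T=\frac\pi2m_D^2x(1-x^2)$ we get
\be
-\frac{2T}{\omega}\im D=\frac{\pi Tm_D^2}{k}\,\gamma^2(1-x^2)^{3/2}\Big[(1-x^2)F_L+\tfrac12(v^2-x^2)F_T\Big]\,.
\ee
This is the soft collision kernel of a single heavy quark \cite{BT,MT,DS}, written in its rest frame. We average over directions using $|d\cos\theta|=dx/[\gamma v(1-x^2)^{3/2}]$. The width $\Gamma=-2\langle\im V\rangle$ becomes
\be\label{GammaII}
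\Gamma(v)=2\alpha_sC_FTm_D^2\,\gamma\int_0^\infty dk^2\,w(v,k)\,[1-{\cal F}(k)]\,,
\ee
\be\label{w}
w(v,k)=\frac1v\int_0^vdx\,\Big[(1-x^2)F_L(x)+\tfrac12(v^2-x^2)F_T(x)\Big]\,.
\ee
Here ${\cal F}(k)=\langle\sin(kr)/kr\rangle<1$ is the form factor of the unperturbed state. For the Coulombic ground state with Bohr radius $a_0$, ${\cal F}=(1+k^2a_0^2/4)^{-2}$.

The weights in \eqref{w} integrate to one for every $v$. The HTL approximation remains valid at large $\gamma$. Plasma-frame momenta of order $T$ require $1-x^2\lesssim k^2/T^2$, and this interval has negligible weight. Appendix \ref{app:gen} confirms this from the full scattering rate.

\subsection{The particular case $T\gg1/r\gg m_D\gg E$}

At large $k$ the difference $w(v,k)-w(0,k)$ falls as $k^{-6}$. In this difference we can therefore replace $1-{\cal F}$ by $k^2\langle r^2\rangle/6$, which gives
\be\label{sigma}
\frac{\Gamma(v)}{\gamma}=\Gamma(0)+\frac{\alpha_sC_FTm_D^2}{3}\langle r^2\rangle\,\sigma(v)\,,\qquad
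\sigma(v)=\int_0^\infty dk^2\,k^2\,[w(v,k)-w(0,k)]\,.
\ee
The integral follows from $k^2/|k^2+\Pi|^2=\im[\Pi/(k^2+\Pi)]/\im\Pi$:
\be
\sigma(v)=1-\frac1v\int_0^vdx\,\Big[(1-x^2)\lambda_L+\tfrac12(v^2-x^2)\lambda_T\Big]\,,\qquad
\lambda_{L,T}=\frac{\im[\Pi_{L,T}\ln(\Pi_{L,T}/m_D^2)]}{\im\Pi_{L,T}}\,.
\ee
Integrals of this type also enter heavy quark diffusion \cite{MT,DS}. For the ground state we obtain
\be\label{1s}
\Gamma_{1s}(v)=\alpha_sC_FTm_D^2a_0^2\,\gamma\Big[\ln\frac{4}{m_D^2a_0^2}-\frac32+\sigma(v)\Big]\,,
\ee
which agrees with \cite{EGMS} at $v=0$. The next subsection shows that $\sigma$ increases from $0$ to $1$. The approximation $\Gamma(v)\simeq\gamma\Gamma(0)$ thus holds with logarithmic accuracy at all velocities, and it is always an underestimate.

\subsection{The general case $T\gg1/r$, $m_D\gg E$: monotonicity and bounds}\label{sec:general}

We now prove that
\be\label{mono}
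\frac{\partial w(v,k)}{\partial v}>0\qquad\text{for all }0<v<1\text{ and }k>0\,.
\ee
Set $m_D=1$. We use the sum rules of Aurenche, Gelis and Zaraket \cite{AGZ}, which in our notation read
\be\label{AGZ}
\int_0^1dx\,(1-x^2)F_L=\frac1{k^2+\frac13}-\frac1{k^2+1}\,,\qquad
\frac12\int_0^1dx\,(1-x^2)F_T=\frac1{k^2}-\frac1{k^2+\frac13}\,.
\ee
The idea is to compare both $F_L$ and $F_T$ with the weighted mean of $F_L$. Let
\be
C=\frac{1}{(k^2+1)(k^2+\frac13)}\,,\qquad \tilde F_{L,T}=F_{L,T}-C\,.
\ee
The first sum rule then says
\be\label{zero}
\int_0^1dx\,(1-x^2)\tilde F_L=0\,.
\ee
Appendix \ref{app:ineq} establishes three facts for every $k>0$:
\begin{enumerate}
\item[(a)] $\tilde F_T>0$ on $[0,1]$;
\item[(b)] $\tilde F_L>0$ on $[4/5,1]$;
\item[(c)] $\tilde F_L$ is strictly increasing on $[0,4/5]$.
\end{enumerate}
Also $F_L(0)=(k^2+1)^{-2}<C$. Hence $\tilde F_L$ has a single zero $x_0<4/5$. It is negative below $x_0$ and positive above it.

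Since the weights in \eqref{w} integrate to one, subtracting $C$ from $F_{L,T}$ does not change $\partial w/\partial v$. Differentiating, we find
\be
v^2\frac{\partial w}{\partial v}=\frac12\int_0^vdx\,(v^2+x^2)\tilde F_T+J\,,\qquad
J=v(1-v^2)\tilde F_L(v)-\int_0^vdx\,(1-x^2)\tilde F_L\,.
\ee
The first term is positive by (a). If $v\le x_0$, then (c) gives $\tilde F_L(x)\le\tilde F_L(v)\le0$ for $x\le v$, and so
\be
J\ge\tilde F_L(v)\Big[v(1-v^2)-v+\frac{v^3}{3}\Big]=-\frac23v^3\tilde F_L(v)\ge0\,.
\ee
If $v\ge x_0$, then \eqref{zero} gives
\be
J=v(1-v^2)\tilde F_L(v)+\int_v^1dx\,(1-x^2)\tilde F_L\ge0\,.
\ee
This proves \eqref{mono}.

The end points are $w(0,k)=F_L(0)$ and $w(1,k)$, which is the sum of the two expressions in \eqref{AGZ}. Restoring $m_D$, for $0<v<1$ we have
\be\label{wbounds}
\frac{1}{(k^2+m_D^2)^2}<w(v,k)<\frac{1}{k^2(k^2+m_D^2)}\,.
\ee
The kernel thus rises monotonically from that of the static potential \cite{Laine} to that of jet momentum broadening \cite{AGZ}. In particular $\sigma$ is increasing, and $\sigma(1)=\int dk^2\,m_D^2/(k^2+m_D^2)^2=1$.

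Because $1-{\cal F}>0$, the ratio $\Gamma(v)/\gamma$ is strictly increasing for any fixed wave function, whatever the value of $rm_D$. Moreover,
\be\label{mainII}
\gamma\,\Gamma(0)<\Gamma(v)<\gamma\,\Gamma_\infty\,,\qquad
\Gamma_\infty=2\alpha_sC_FTm_D^2\int_0^\infty dk^2\,\frac{1-{\cal F}(k)}{k^2(k^2+m_D^2)}\,.
\ee
By monotone convergence, $\Gamma(v)/\gamma$ tends to $\Gamma(0)$ as $v\to0$ and to $\Gamma_\infty$ as $v\to1$. Neither constant can be improved. For the Coulombic ground state, with $\mu=m_D^2a_0^2/4$,
\be
\frac{\Gamma(0)}{2\alpha_sC_FT}=1-\frac{1+\mu}{(1-\mu)^2}-\frac{2\mu\ln\mu}{(1-\mu)^3}\,,\qquad
\frac{\Gamma_\infty}{2\alpha_sC_FT}=-\frac{\mu}{1-\mu}-\frac{\mu(2-\mu)\ln\mu}{(1-\mu)^2}\,.
\ee
Taking ${\cal F}=\sin(kr)/kr$ gives a statement that involves no wave function: the angular average of $-\im V(\bm r)/\gamma$ increases strictly with $v$ at every distance $r>0$.

\subsection{Connection with Case I}

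The condition $T\gg1/r$ can be dropped as long as $m_D\gg E$. For $k\gg m_D$, the amplitudes for scattering on the quark and on the antiquark differ only by a sign and a phase. The single-quark rate \eqref{H} is therefore multiplied by $2(1-\cos\bm k\cdot\bm r)$. Now $w\to k^{-4}$ for $k\gg m_D$, while the function $H$ of \eqref{H} tends to $1$ for $k\ll T$. The leading-order width for any $rT$ is thus given by \eqref{GammaII} with $w$ replaced by $wH$. The integrand is positive, so the region $k\ll T$ alone bounds this width below by a positive constant times $\gamma$.

For $\gamma Tr\ll1$ we can expand the form factor and use \eqref{hard} and \eqref{sigma}:
\be\label{dipole}
\Gamma(v)=\frac{\alpha_sC_FTm_D^2}{3}\langle r^2\rangle\,\gamma\Big[\ln\frac{4T^2}{m_D^2}+c_0-1+\sigma(v)+h(v)\Big]\,.
\ee
Here too $\Gamma/\gamma$ is strictly increasing, because $\sigma$ and $h$ are.

Equation \eqref{dipole} provides two checks. At $v=0$ it equals $\kappa\langle r^2\rangle$, with $\kappa$ the known leading-order momentum diffusion coefficient \cite{MT,CHM}. For $v\to1$ the bracket becomes $\ln(4T^2/m_D^2)+c_0+h(v)$, which is the limit of \eqref{calL} for $\gamma\gg\Delta/m_D$. Time dilation therefore removes the dependence on the binding energy, and the two calculations join.

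\section{Discussion and Conclusions}\label{sec:disc}

A state that spends a time $t_{\rm pl}$ in the plasma, measured in the plasma frame, escapes break-up with probability $\exp(-\Gamma t_{\rm pl}/\gamma)$. In Case II this probability decreases strictly with the velocity, despite time dilation. It lies between $\exp(-\Gamma_\infty t_{\rm pl})$ and $\exp(-\Gamma(0)t_{\rm pl})$. In Case I the rate $\Gamma/\gamma$ first falls, because gluo-dissociation becomes ineffective. It never falls below the Landau damping width at rest, and beyond $\gamma\sim E/m_D$ it rises logarithmically. In neither case does the plasma become transparent to fast quarkonium.

These results remove the conflict between the EFT calculation of \cite{EGMS} and the scattering picture of \cite{SPLW,DW}. The usual criterion $\Gamma\sim E$, applied to \eqref{1s}, gives a dissociation temperature proportional to $\gamma^{-1/3}$ up to logarithms, as estimated in \cite{DW}. Models built on the single-denominator propagator \cite{THM,LR} should use \eqref{D} instead. The lattice study \cite{Aarts} saw no velocity dependence of the bottomonium width for $v\lesssim0.2$. In that range $\gamma-1\lesssim0.02$, so it does not yet test the effect.

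Our results have the following limits. They are weak-coupling results, and corrections of relative order $g$ are known to be large for $\kappa$ at realistic couplings \cite{CHM}. The widths are computed to first order in $\im V$ and describe a resonance only while $\Gamma\ll E$. We have not recomputed the spectral function, although the narrowing between $v=0.9$ and $v=0.99$ reported in \cite{EGMS} was obtained without the last term of \eqref{mixing}. We have not resolved the widths within a multiplet. Between the domains of \eqref{mainII} and \eqref{dipole} we have shown that the width grows at least as $\gamma$, but not that it is monotonic.

To summarize, Eqs.~\eqref{mainI} and \eqref{calL} extend the Case I width through order $\alpha_s^2r^2T^3$ from rest to large Lorentz factors. Equations \eqref{mono} and \eqref{mainII} show that the Case II width has no maximum and lies between two explicit multiples of $\gamma$.

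\appendix

\section{General framework}\label{app:gen}

\emph{Doppler averages.} In the bound state frame the plasma has four-velocity $u=\gamma(1,\bm v)$. Massless partons moving in the direction $\bm n$ are thermal at the temperature $Te^t$, where $e^{-t}=\gamma(1-\bm v\cdot\bm n)$ \cite{EMS}. The average over directions is $\av{\cdots}=\int_{-y}^ydt\,e^{-t}(\cdots)/(2\sinh y)$. It gives
\be\label{averages}
\av{e^t}=\frac{y}{\sinh y}\,,\qquad\av{e^{2t}}=1\,,\qquad\av{e^{3t}}=\gamma\,,\qquad\av{2te^{3t}}=\gamma\,(2y\coth2y-1)\,.
\ee

\emph{Soft gluons.} For a momentum $K=(\Delta,\bm k)$ let $Q^2=-K^2$, $\omega=u\cdot K$, $q^2=\omega^2+Q^2$ and $x=\omega/q$. The retarded HTL self-energies are \cite{Weldon}
\be\label{Pi}
\Pi_L=m_D^2(1-x^2)\Big[1-\frac x2\ln\frac{x+1+i0}{x-1+i0}\Big]\,,\qquad\Pi_T=\frac{m_D^2-\Pi_L}{2}\,,\qquad m_D^2=\frac{g^2T^2}{3}\Big(N_c+\frac{N_f}2\Big)\,.
\ee
Up to gauge terms, the propagator is $P_L^{\mu\nu}/(Q^2+\Pi_L)+P_T^{\mu\nu}/(Q^2+\Pi_T)$, where
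\be
P_L^{\mu\nu}=-\frac{\tilde u^\mu\tilde u^\nu}{\tilde u^2}\,,\qquad \tilde u=u+\frac{\omega K}{Q^2}\,,\qquad P_T^{\mu\nu}=-g^{\mu\nu}-\frac{K^\mu K^\nu}{Q^2}-P_L^{\mu\nu}\,.
\ee
In the bound state frame we define
\be\label{AB}
A=-P_L^{00}=\frac{(\gamma Q^2+\omega\Delta)^2}{q^2Q^2}\,,\qquad B=P_T^{00}=A-\frac{k^2}{Q^2}\,.
\ee
Minus the $00$ component of the propagator at $\Delta=0$ is \eqref{D}.

A polarization $\varepsilon$ with $\varepsilon\cdot K=0$ and $\varepsilon^2=-1$ has squared electric field $(\Delta\bm\varepsilon-\bm k\varepsilon^0)^2=\Delta^2+Q^2(\varepsilon^0)^2$. Summing over polarizations gives the retarded correlator of $E^iE^i$,
\be\label{GR}
G_R=\frac{\Delta^2-Q^2A}{Q^2+\Pi_L}+\frac{2\Delta^2+Q^2B}{Q^2+\Pi_T}\,.
\ee

In the plasma frame the absorptive part of the self-energy is $\im\Pi^{\mu\nu}=\pi m_D^2\,\omega\int\frac{d\Omega'}{4\pi}V^\mu V^\nu\delta(V\cdot K)$, with $V=(1,\bm n')$. In the bound state frame $V=e^t(1,\bm n)$ and $d\Omega'=e^{2t}d\Omega$. The component $\Pi_{00}=A\Pi_L-B\Pi_T$ therefore obeys
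\be\label{ImPi}
\frac{\im\Pi_{00}}{\omega}=\pi m_D^2\int\frac{d\Omega}{4\pi}\,e^{3t}\,\delta(\Delta-\bm n\cdot\bm k)\,.
\ee

\emph{Hard collisions.} A parton of energy $P$ scatters off a static quark with $d\sigma/dk^2\propto f_s(\tau)/k^4$. Here $\tau=k^2/4P^2$ is the squared sine of half the scattering angle, and $f_s$ is given in \eqref{species} \cite{MT,CHM}. The velocity enters only through the statistical factor $n(u\cdot P)[1\pm n(u\cdot P')]$, whose average over the direction of $\bm v$ we call $S_s$. The collision rate is
\be\label{H}
\frac{dR}{dk^2}=\alpha_sC_FTm_D^2\,\gamma\,\frac{H(v,k)}{k^4}\,,\qquad
H=\sum_s\frac{x_s}{2Z_s\gamma T^3}\int_{k/2}^\infty dP\,P^2f_s(\tau)\,S_s(P,\tau)\,.
\ee
Since $\int dP\,P^2n(1\pm n)=2Z_sT^3$ and $\av{e^{3t}}=\gamma$, we have $H(v,0)=1$.

We expand the distributions in exponentials and use $|a\bm P+b\bm P'|=\rho P$, where $\rho^2=j^2-4ab\tau$ and $j=a+b$. This gives
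\be\label{series}
S_s=\sum_{a\ge1,\,b\ge0}(\pm1)^{j+1}S_{ab}\,,\qquad S_{ab}=e^{-\gamma jP/T}\,\frac{\sinh(\gamma v\rho P/T)}{\gamma v\rho P/T}\,.
\ee
At fixed $\tau$,
\be\label{Pint}
\int_0^\infty dP\,P^2S_{ab}=\frac{2\gamma T^3}{j^3(1+X\tau)^2}\,,\qquad X=\frac{4ab\sinh^2y}{j^2}\,.
\ee
Each difference $S_{ab}(P,0)-S_{ab}(P,\tau)$ is nonnegative. The absolute convergence of \eqref{h} therefore justifies the termwise integration in Sec.~\ref{sec:hard}.

Finally, we show that $H=1+O(k/T)$ uniformly in $v$. At rest this follows from $P^2n(1\pm n)\le T^2$ and $1-f_s\le2\tau$. If $S_s(P,\tau)$ is replaced by $S_s(P,0)$, then $H$ becomes $\av{e^{3t}H(0,ke^{-t})}/\gamma=1+O(k/\gamma T)$. For the remainder, note that $j-\rho\le j\tau$ and that the logarithmic derivative of $\sinh z/z$ is below $1$. Thus
\be
S_{ab}(P,0)-S_{ab}(P,\tau)\le S_{ab}(P,0)\,\min\Big(1,\frac{\gamma jk^2}{4PT}\Big)\,.
\ee
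Integrated with $P^2dP/(\gamma T^3)$, this is at most $\min\big(2/j^3,\,k^2/(4jT^2)\big)$. There are fewer than $j$ such terms for each $j$, so their sum is $O(k/T)$.

\section{Inequalities for the self-energies}\label{app:ineq}

Here we prove (a), (b) and (c) of Sec.~\ref{sec:general}. With $m_D=1$ and $x=\tanh\eta\in[0,1)$, write
\be
\Pi_L=\ell+i\beta\,,\qquad\ell=(1-x^2)\,c\,,\qquad c=1-x\eta\,,\qquad\beta=\frac\pi2x(1-x^2)\,.
\ee
The function $c$ is decreasing, with $0.121<c(0.8)<0.122$ and $-0.16<c(0.87)<0$. The function $\beta^2$ has its maximum $\pi^2/27$ at $x^2=1/3$ and decreases beyond it. Where $\ell<0$ we have $-\ell\le4(\eta-1)e^{-2\eta}\le2e^{-3}<0.1$. These facts give the following bounds, in which $4|\Pi_T|^2=(1-\ell)^2+\beta^2$.
\begin{center}
\begin{tabular}{c|c|c|c}
range of $x$ & range of $\ell$ & bound on $\beta^2$ & bound on $4|\Pi_T|^2$\\ \hline
$[0,\,0.8]$ & $[0.04,\,1]$ & $0.366$ & $1.288$\\
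$[0.8,\,0.87]$ & $[-0.058,\,0.044]$ & $0.205$ & $1.325$\\
$[0.87,\,1]$ & $[-0.1,\,0]$ & $0.111$ & $1.321$
\end{tabular}
\end{center}

Now $|k^2+\Pi|^2=k^4+2k^2\re\Pi+|\Pi|^2$, while $1/C=k^4+\frac43k^2+\frac13$. Hence $|k^2+\Pi|^{-2}>C$ whenever $\re\Pi\le2/3$ and $|\Pi|^2<1/3$.

On all of $[0,1]$ the table gives $\re\Pi_T=(1-\ell)/2\le0.55$ and $4|\Pi_T|^2<4/3$. This proves (a). On $[4/5,1]$ it gives $\ell\le0.044$ and $|\Pi_L|^2\le0.01+0.205<1/3$. This proves (b).

For (c) it is enough to show that $\ell$ and $|\Pi_L|^2$ both decrease on $[0,4/5]$. There $\ell$ is a product of positive decreasing functions. For $x^2\ge1/3$, $\beta$ decreases too, and so does $|\Pi_L|^2$.

It remains to treat $z=x^2\le1/3$. The series $x\eta=z+z^2/3+z^3/5+\cdots$ gives $dc/dz\le-1$ and $c\ge1-z/(1-z)\ge1-\frac32z$. From $|\Pi_L|^2=(1-z)^2(c^2+\pi^2z/4)$ we then find
\be
\frac1{1-z}\frac{d|\Pi_L|^2}{dz}\le\frac{\pi^2}{4}(1-3z)-2c\,(1-z+c)\le\frac{\pi^2}{4}(1-3z)-(4-11z)<0\,.
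\ee
This proves (c).

\end{document}
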